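\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
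\DeclareMathOperator{\cores}{cor}

\title[Coherent actions and periodic homeomorphisms]{Homotopy coherent actions and periodic homeomorphisms of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that homotopy coherent Nielsen realization does not imply Nielsen realization by homeomorphisms for simply connected four-manifolds. For every $m$ with at least two distinct prime factors, we construct a mapping class of order $m$ which is the monodromy of a smooth bundle over $B\Z/m$, but whose action on homology is induced by no periodic homeomorphism. Examples of order $42$ exist on every closed, simply connected, smooth four-manifold after enough stabilizations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Nielsen realization problem asks which finite groups of mapping classes come from group actions. For surfaces, all of them do \cite{Kerckhoff}. In dimension four there are many obstructions; see for example \cite{HT, BK, FL, Konno, Pesikoff}. One way to study an action of $G$ on $X$ is to pass to the Borel construction $EG\times_G X\to BG$ and apply characteristic classes or families gauge theory. Such an argument rules out more than an action: it rules out any bundle over $BG$ with the same monodromy. Bundles over $BG$ are called \emph{homotopy coherent actions}, and their relation to actual group actions has been the subject of several recent papers \cite{KPT1, KPT2, KRW, LS}.

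In this paper, we show that the two notions are already separated by the action on homology. We construct smooth coherent actions of cyclic groups on simply connected four-manifolds whose representations on $H_2$ come from no action by homeomorphisms. The homeomorphisms are not assumed to be locally linear.

\subsection{Homotopy coherent realization}
Let $X$ be a closed smooth manifold. Following Lin and Sha \cite[Definition 1.2]{LS}, a finite subgroup $G\subset\pi_0\Diff(X)$ is \emph{coherently realizable} if some map
\[
BG\longrightarrow B\Diff(X)
\]
induces the inclusion on fundamental groups. It is \emph{realizable} if the inclusion lifts to a homomorphism $G\to\Diff(X)$. The same definitions make sense with $\Homeo(X)$ in place of $\Diff(X)$.

The Borel construction shows that realizable subgroups are coherently realizable. Lin and Sha give counterexamples to the converse in the smooth category, using the Dehn twist along the neck of $K3\#K3$. That twist acts trivially on homology, so it is topologically isotopic to the identity \cite{Quinn, GGHKP}. Their examples therefore leave open the topological form of the problem.

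\begin{question}\label{q:main}
Let $X$ be a closed, simply connected four-manifold. Is every coherently realizable finite subgroup of $\pi_0\Homeo(X)$ realizable?
\end{question}

\subsection{Periodic homeomorphisms}
The answer is no, even if the coherent realization is required to be smooth. There is a cyclic counterexample of every order $m>1$ that is not a prime power.

\begin{thm}\label{thm:main}
Let $m=ab$, where $a,b\geq2$ are coprime, and let
\[
X=\#_{3m-b-2}(S^2\times S^2).
\]
There is a class $\varphi\in\pi_0\Diff(X)$ such that:
\begin{enumerate}
\item both $\varphi$ and its action $\varphi_*$ on $H_2(X;\Z)$ have order $m$;
\item the subgroup $\langle\varphi\rangle$ is coherently realizable; and
\item no homeomorphism of $X$ of any finite order induces $\varphi_*$.
\end{enumerate}
\end{thm}

For instance, we obtain a class of order $6$ on $\#_{13}(S^2\times S^2)$ and a class of order $15$ on $\#_{38}(S^2\times S^2)$. By (1), the group $\langle\varphi\rangle$ injects into $\pi_0\Homeo(X)$, so Theorem~\ref{thm:main} answers Question~\ref{q:main}.

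\subsection{Stabilization}
When $m$ has at least three distinct prime factors, the obstruction can be made to survive any prescribed number of stabilizations. We may even allow an arbitrary action on the homology of the new summands.

\begin{thm}\label{thm:stable}
Let $m=abc$, where $a,b,c\geq2$ are pairwise coprime. For $n\geq 2$, let
\[
X_n=\#_{n(a-1)(b-1)(c-1)}(S^2\times S^2).
\]
There is a coherently realizable subgroup $\langle\varphi_n\rangle\subset\pi_0\Diff(X_n)$ of order $m$, acting faithfully on homology, with the following property. If $M$ is a closed, oriented, simply connected topological four-manifold with $b_2(M)\leq n-2$, then no periodic homeomorphism of $X_n\#M$ acts on the summand $H_2(X_n;\Z)$ by $(\varphi_n)_*$.
\end{thm}

The same construction gives examples in every stable diffeomorphism class.

\begin{cor}\label{cor:all}
Let $M$ be a closed, simply connected, smooth four-manifold. For all sufficiently large $k$, the manifold $M\#_k(S^2\times S^2)$ has a smooth mapping class of order $42$ which generates a coherently realizable subgroup, and whose action on $H_2$ is induced by no periodic homeomorphism.
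\end{cor}

\subsection{A local-to-global principle}
Our coherent actions are assembled from actions of subgroups of coprime orders. Let $\wt B$ be the universal cover of $B\Diff(X)$. A coherent realization of a finite subgroup $K$ amounts to a $K$-equivariant map $EK\to\wt B$. The normalizer of $K$ acts by conjugation on the equivariant homotopy classes of such maps.

\begin{thm}\label{thm:local-global}
Let $X$ be a closed smooth manifold of any dimension. A finite nilpotent subgroup $G\subset\pi_0\Diff(X)$ is coherently realizable if and only if each Sylow subgroup of $G$ has a coherent realization whose homotopy class is fixed by $G$.
\end{thm}

The argument behind Theorem~\ref{thm:local-global} lets us form a coherent connected sum of $G$-manifolds using only fixed points of Sylow subgroups (Theorem~\ref{thm:sum}). This is useful because a connected sum lowers the total Lefschetz number by two. For example, $\Z/30$ acts on the double of the $E_8$ Milnor fiber, and a generator has no fixed points. On the coherent sum of two copies, the generator has Lefschetz number $-2$. A periodic homeomorphism with this Lefschetz number must fix a surface of negative Euler characteristic. Borel cohomology shows that the representation on $H_2$ does not allow such a surface.

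\subsection{Comparison with other works}
A coherent action which is not the Borel construction of an action is called \emph{non-kinetic}. Reinhold \cite{Reinhold} constructed examples for $SU(2)$, and Krannich and Randal-Williams \cite{KRW} constructed examples for finite groups on spheres. On closed four-manifolds, smooth non-kinetic actions are due to Kang, Park and Taniguchi \cite{KPT2} and to Lin and Sha \cite{LS}.

The closest result to ours is that of \cite{LS} recalled above. It concerns homologically trivial classes of order two on spin manifolds of nonzero signature. Our groups act faithfully on homology, may have odd order, and remain non-realizable when arbitrary homeomorphisms are allowed. To our knowledge, they are the first counterexamples to Question~\ref{q:main}.

The flexibility of groups not of prime power order is a classical theme; see Conner and Floyd \cite{CF}, Adams \cite{Adams}, and Dror Farjoun and Zabrodsky \cite{DZ}. The transfer argument of Section~\ref{sec:hfp} belongs to this tradition, and we include it in order to have the exact statement we need. Lemma~\ref{lem:borel}(1) is a version of a calculation of Edmonds \cite{Edmonds} for locally linear actions. The new ingredients are the coherent connected sum and the examples to which we apply it.

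\begin{rmk}
We do not decide Question~\ref{q:main} for groups of prime power order. For those groups, our connected sum is the ordinary equivariant one.
\end{rmk}

\section{Background and Preliminaries}

Homology and cohomology have integer coefficients unless others are displayed. We write $\mu_k\subset\C^*$ for the group of $k$th roots of unity and $\widehat H^*$ for Tate cohomology.

\subsection{Equivariant families}
We will obtain bundles over $BG$ by pulling back equivariant families.

\begin{lem}\label{lem:family}
Let $G$ be a finite group and let $\cX\to Z$ be a smooth $G$-equivariant fiber bundle with closed fiber $X$. Suppose there are a $G$-module $H$ and isomorphisms $H\cong H_2(\cX_z)$, locally constant in $z$, under which each $g\colon\cX_z\to\cX_{gz}$ induces the action of $g$ on $H$. If there is a continuous $G$-map $s\colon EG\to Z$, then there is a map $BG\to B\Diff(X)$ whose monodromy representation on $H_2(X)$ is $H$.
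\end{lem}

\begin{proof}
Consider $(s^*\cX)/G\to BG$. Local sections of $EG\to BG$ and smooth local trivializations of $\cX$ give local trivializations of this bundle. Their transition functions are continuous maps to $\Diff(X)$. The local system formed by the second homology of the fibers is $EG\times_GH$.
\end{proof}

If $G$ acts faithfully on $H$, then the monodromy $G\to\pi_0\Diff(X)$ is injective, and its image is coherently realizable.

\subsection{Periodic homeomorphisms}
Since we allow wild actions, we recall what Smith theory says without any regularity assumption. See \cite[Chapter V]{Borel} and \cite{Bredon60}; for Wilder's theorem that low-dimensional cohomology manifolds are manifolds, see \cite[Section V.16]{BredonSheaf}.

\begin{thm}\label{thm:smith}
Let a group $P$ of prime order $p$ act on a closed topological manifold $W$.
\begin{enumerate}
\item The fixed set $W^P$ has finitely many components, each a compact $\F_p$-cohomology manifold. A component of dimension at most two is a closed manifold. A component of dimension $\dim W$ is a component of $W$.
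\item If $W$ is oriented and $P$ preserves the orientation, then each component of $W^P$ is orientable over $\F_p$ and has even codimension.
\end{enumerate}
\end{thm}

For the rest of this section, $X$ is a closed, oriented, simply connected topological four-manifold, and all homeomorphisms preserve orientation. Thus a group $P$ of homeomorphisms of prime order $p$ fixes a finite disjoint union of points and $\F_p$-orientable closed surfaces. Poincar\'e duality identifies $H^2(X)$ with $H_2(X)$ equivariantly. The Lefschetz number of a homeomorphism $h$ is
\[
L(h)=2+\tr\big(h_*\mid H_2(X)\big).
\]

\begin{lem}\label{lem:lefschetz}
Let $h\neq\mathrm{id}$ be a periodic homeomorphism of $X$.
\begin{enumerate}
\item The fixed set $X^h$ is a finite disjoint union of points, circles and closed surfaces. Each of these surfaces is a component of $X^P$, for every subgroup $P\subset\langle h\rangle$ of prime order.
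\item We have $\chi(X^h)=L(h)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a chain of subgroups from $P$ to $\langle h\rangle$ in which each index is prime, and apply Theorem~\ref{thm:smith} at each step. This shows that the components of $X^h$ are finitely many closed manifolds of dimension at most two. A closed connected surface in $X^P$ is a component by invariance of domain. This proves (1).

By (1), applied to the powers of $h$, the fixed set of every subgroup of $\langle h\rangle$ is a Euclidean neighborhood retract. Jaworowski's theorem then says that $X$ is an equivariant Euclidean neighborhood retract. The formula $\chi(X^h)=L(h)$ holds for every compact equivariant Euclidean neighborhood retract. For both statements, see \cite[Sections 5.2 and 5.3]{tomDieck}.
\end{proof}

\subsection{Borel cohomology}
The next lemma bounds the fixed set in terms of the action on $H=H^2(X)$.

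\begin{lem}\label{lem:borel}
Let $P$ be a group of homeomorphisms of $X$ of prime order $p$, and put $\beta_i=\dim H^i(X^P;\F_p)$.
\begin{enumerate}
\item We have
\[
\beta_0+\beta_2\leq2+\dim_{\F_p}\widehat H^0(P;H)
\quad\text{and}\quad
\beta_1\leq\dim_{\F_p}\widehat H^1(P;H).
\]
\item Let $K$ be a finite group of homeomorphisms which commutes with $P$ and has order prime to $p$. Then
\[
\dim H^*(X^P;\F_p)^K\leq2+\rank H^K.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $N>4$ and coefficients in $\Z$ or $\F_p$, restriction is an isomorphism
\begin{equation}\label{eq:localization}
H^N(EP\times_PX)\xrightarrow{\ \cong\ }H^N(BP\times X^P);
\end{equation}
see \cite[Section VII.1]{BredonIntro}. \v Cech and singular cohomology agree here, since $X$ and the components of $X^P$ are manifolds. We take $N$ large throughout.

First use integer coefficients. By the K\"unneth formula, the right side of \eqref{eq:localization} has order $p^{\beta_0+\beta_2}$ for $N$ even and $p^{\beta_1}$ for $N$ odd. By the Serre spectral sequence, the left side has order at most
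\[
|H^N(P;\Z)|\cdot|H^{N-2}(P;H)|\cdot|H^{N-4}(P;\Z)|.
\]
This is $p^2|\widehat H^0(P;H)|$ for $N$ even and $|\widehat H^1(P;H)|$ for $N$ odd, which proves (1).

Now use $\F_p$ coefficients. The group $K$ acts on both sides of \eqref{eq:localization} and on the spectral sequence, and taking $K$-invariants is exact. The right side is $H^*(X^P;\F_p)$ as a $K$-module. The periodic resolution gives $\dim H^j(P;V)\leq\dim V$ for every finite $\F_p[P]$-module $V$. Hence
\[
\dim H^*(X^P;\F_p)^K\leq\dim H^*(X;\F_p)^K=2+\dim(H\otimes\F_p)^K.
\]
The averaging idempotent of $K$ is defined over $\Z_{(p)}$, so the last dimension equals $\rank H^K$.
\end{proof}

\subsection{Algebraic preliminaries}
Our representations will be built from the augmentation ideals $I_k\subset\Z[\mu_k]$.

\begin{lem}\label{lem:algebra}
The module $I_k$ is isomorphic to its dual and has no nonzero $\mu_k$-invariant vector. Every nontrivial element of $\mu_k$ has trace $-1$ on $I_k$. For every subgroup $P\subset\mu_k$, we have $\widehat H^0(P;I_k)=0$.
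\end{lem}

\begin{proof}
The dual of $I_k$ is the quotient of $\Z[\mu_k]$ by the sum of the group elements. If $t$ generates $\mu_k$, multiplication by $t-1$ maps this quotient isomorphically onto $I_k$. The other claims follow from the sequence $0\to I_k\to\Z[\mu_k]\to\Z\to0$. For the last one, $\Z[\mu_k]$ is free over $\Z[P]$, so $\widehat H^0(P;I_k)\cong\widehat H^{-1}(P;\Z)=0$.
\end{proof}

\section{Homotopy Fixed Points}\label{sec:hfp}

In this section, we prove Theorem~\ref{thm:local-global} and give a criterion for the existence of the map $s$ in Lemma~\ref{lem:family}. Throughout,
\[
G=G_1\times\cdots\times G_r
\]
is a product of finite groups of pairwise coprime orders.

\subsection{Simply connected targets}
For a $G$-space $Z$ and a subgroup $K\subset G$, let $R_K(Z)$ be the set of $K$-homotopy classes of $K$-maps $EG\to Z$. If $K$ is normal, then $G/K$ acts on $R_K(Z)$ by
\[
(g\cdot s)(e)=g\,s(g^{-1}e).
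\]
The class of a $G$-map is fixed by this action.

\begin{lem}\label{lem:gluing}
Let $Z$ be a simply connected $G$-space. If each $R_{G_i}(Z)$ contains a $G$-fixed element, then there is a $G$-map $EG\to Z$.
\end{lem}

\begin{proof}
Replace $Z$ by its singular complex and use a simplicial model of $EG$. The functorial Moore--Postnikov tower is then a tower of equivariant Kan fibrations
\[
\cdots\to Z_3\to Z_2\to Z_1,
\]
with inverse limit $Z$ and with $Z_1$ contractible.

Fix $n\geq2$ and put $\pi=\pi_n(Z)$. This is a $G$-module, because $Z$ is simply connected. The equivariant lifts to $Z_n$ of a $K$-map $\sigma\colon EG\to Z_{n-1}$ are the sections of a fibration over $EG/K$ with fiber an Eilenberg--Mac\,Lane space of type $(\pi,n)$. Thus a lift exists exactly when an obstruction $o(\sigma)\in H^{n+1}(K;\pi)$ vanishes. In that case, the homotopy classes of lifts form a torsor under $H^n(K;\pi)$.

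Both the obstruction and the torsor structure are natural under pullback of fibrations. Applied over $(EG/K)\times[0,1]$, naturality shows that they are preserved by homotopies of $\sigma$. We therefore obtain an action of $H^n(K;\pi)$ on $R_K(Z_n)$ whose orbits are the nonempty fibers of
\[
R_K(Z_n)\to R_K(Z_{n-1}).
\]
We write this action additively. By naturality under coverings and deck transformations, it is compatible with restriction to subgroups and with conjugation by $G$.

Choose a $G$-fixed element of each $R_{G_i}(Z)$, and let $y_{i,n}$ be its image in $R_{G_i}(Z_n)$. We construct $G$-maps $\sigma_n\colon EG\to Z_n$, each lifting the previous one, such that $\sigma_n$ represents $y_{i,n}$ for every $i$. For $n=1$ this is possible because $Z_1$ is contractible.

Suppose that $\sigma_{n-1}$ has been constructed. Since $y_{i,n-1}$ lifts to $y_{i,n}$, the class $o(\sigma_{n-1})$ restricts to zero on each $G_i$. By transfer, it is killed by each index $[G:G_i]$. These indices have no common factor, so $o(\sigma_{n-1})=0$. Choose a $G$-equivariant lift $\sigma'$, and let $x_i$ be its class in $R_{G_i}(Z_n)$. Then
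\[
y_{i,n}=\alpha_i+x_i\quad\text{for some }\alpha_i\in H^n(G_i;\pi).
\]
Let $S_i\subset H^n(G_i;\pi)$ be the stabilizer of $x_i$. Both $x_i$ and $y_{i,n}$ are fixed by $G$, so
\begin{equation}\label{eq:invariant}
g\alpha_i-\alpha_i\in S_i\quad\text{for all }g\in G.
\end{equation}
Choose integers $e_i$ with $e_i[G:G_i]\equiv1\pmod{|G_i|}$, and set
\[
\alpha=\sum_ie_i\cores_{G_i}^G\alpha_i\in H^n(G;\pi).
\]
For $j\neq i$, the restriction of the $j$th term to $G_i$ is killed by both $|G_j|$ and $|G_i|$, and so vanishes. The double coset formula and \eqref{eq:invariant} now give
\[
\res_{G_i}\alpha=e_i\sum_{g\in G/G_i}g\alpha_i\equiv e_i[G:G_i]\alpha_i=\alpha_i\pmod{S_i}.
\]
Changing the lift $\sigma'$ by $\alpha$ therefore produces the required $\sigma_n$. The maps $\sigma_n$ define a $G$-map to the inverse limit $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local-global}]
A coherent realization of $G$ restricts to a $G$-fixed class on each Sylow subgroup. Conversely, $G$ is the product of its Sylow subgroups, so Lemma~\ref{lem:gluing} applies with $Z=\wt B$.
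\end{proof}

\subsection{A geometric criterion}
Our parameter spaces involve choices of frames and need not be simply connected. We will use the following variant.

\begin{lem}\label{lem:criterion}
Let $Z$ be a connected $G$-manifold. Suppose that for each $i$ there is a nonempty, connected, $G$-invariant submanifold $C_i\subset Z^{G_i}$ such that $\pi_1(C_i)\to\pi_1(Z)$ is onto. Then there is a $G$-map $EG\to Z$.
\end{lem}

\begin{proof}
Let $\wt Z$ be the universal cover. Let $\wt G$ be the group of pairs consisting of an element of $G$ and a lift of its action to $\wt Z$. The preimage $\wt C_i$ of $C_i$ is path-connected and $\wt G$-invariant.

Each $g\in G_i$ has a unique lift fixing a chosen point of $\wt C_i$. This lift covers the identity of $C_i$, so it fixes all of $\wt C_i$. These lifts form a subgroup $G_i'\subset\wt G$ which maps isomorphically to $G_i$. It is normal, since it consists of all elements lying over $G_i$ which fix $\wt C_i$ pointwise. Normal subgroups of coprime orders commute, so $G_1'\times\cdots\times G_r'$ lifts the action of $G$ to $\wt Z$.

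For this action, the constant map from $EG$ to a point $c\in\wt C_i$ is $G_i$-equivariant. Conjugation by $g\in G$ takes it to the constant map at $gc$. A path from $c$ to $gc$ in $\wt C_i$ gives a $G_i$-homotopy between the two. Thus $R_{G_i}(\wt Z)$ has a $G$-fixed element. Apply Lemma~\ref{lem:gluing} to $\wt Z$ and project to $Z$.
\end{proof}

\section{Coherent Connected Sums}

We now apply Lemma~\ref{lem:criterion} to the space of choices involved in a connected sum. Fix pairwise coprime integers $m_1,\ldots,m_r\geq2$ with product $m$, and let $G_i=\mu_{m_i}$. Multiplication identifies $G=\prod_iG_i$ with $\mu_m$.

\subsection{The construction}

\begin{defn}\label{def:admissible}
Let $Y$ be a closed, oriented, simply connected, smooth four-manifold with a smooth orientation-preserving $G$-action. We call $Y$ \emph{admissible} if for each $i$ there is a closed, connected, smooth surface $F_i(Y)\subset Y^{G_i}$ such that:
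\begin{enumerate}
\item $F_i(Y)$ is $G$-invariant and its normal bundle has a $G$-invariant orientation; and
\item each $\zeta\in G_i$ rotates the oriented normal planes through the angle $\arg\zeta$.
\end{enumerate}
\end{defn}

The surfaces $F_i(Y)$ need not have a point in common. Admissibility does not depend on the orientation of $Y$.

\begin{thm}\label{thm:sum}
Let $Y_0,\ldots,Y_n$ be admissible and let $X=Y_0\#\cdots\#Y_n$. There is a map $BG\to B\Diff(X)$ whose monodromy acts on $H_2(X)=\bigoplus_jH_2(Y_j)$ by the direct sum of the given actions.
\end{thm}

\begin{proof}
Choose $G$-invariant Riemannian metrics. Let $Z$ be the manifold of tuples $z=(x_j,y_j,\phi_j)_{j=1}^n$, where $x_1,\ldots,x_n$ are distinct points of $Y_0$, each $y_j$ is a point of $Y_j$, and
\[
\phi_j\colon T_{x_j}Y_0\to T_{y_j}Y_j
\]
is an orientation-reversing isometry. The group acts by
\[
g\cdot(x_j,y_j,\phi_j)=(gx_j,\ gy_j,\ dg\circ\phi_j\circ dg^{-1}).
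\]

We first construct a family over $Z$. Choose a smooth function $\epsilon\colon Z\to(0,\infty)$ such that $4\epsilon$ is smaller than all the injectivity radii and all the distances between the $x_j$. By averaging, we may take $\epsilon$ to be $G$-invariant. Define $\cX_z$ by removing the closed balls of radius $\epsilon/2$ about the $x_j$ and $y_j$, and identifying
\[
\exp_{x_j}(v)\sim\exp_{y_j}\!\big(\epsilon^2\phi_j(v)/|v|^2\big)
\quad\text{for }\epsilon/2<|v|<2\epsilon.
\]
These identifications depend smoothly on $z$ and commute with $G$. They define an equivariant proper submersion $\cX\to Z$, which is a smooth bundle with fiber $X$. Removing the balls does not change second homology. The inclusions of the punctured summands thus give isomorphisms $\bigoplus_jH_2(Y_j)\cong H_2(\cX_z)$ as in Lemma~\ref{lem:family}.

It remains to find a $G$-map $EG\to Z$. Forgetting the $\phi_j$ makes $Z$ a bundle with fiber $SO(4)^n$ over
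\[
\Conf_n(Y_0)\times Y_1\times\cdots\times Y_n,
\]
where $\Conf_n$ denotes the ordered configuration space. The base is simply connected, since the diagonals in $Y_0^n$ have codimension four. Hence $Z$ is connected, and $\pi_1(Z)$ is generated by loops in a fiber.

Let $C_i\subset Z$ consist of the tuples such that, for every $j$, we have $x_j\in F_i(Y_0)$ and $y_j\in F_i(Y_j)$, and $\phi_j$ maps one oriented normal plane to the other. By Definition~\ref{def:admissible}(1), the set $C_i$ is $G$-invariant. By Definition~\ref{def:admissible}(2), it is fixed pointwise by $G_i$. Moreover, $C_i$ is a bundle with fiber $(SO(2)\times SO(2))^n$ over the connected manifold
\[
\Conf_n(F_i(Y_0))\times F_i(Y_1)\times\cdots\times F_i(Y_n),
\]
so it is connected. Since $\pi_1(SO(2)\times SO(2))\to\pi_1SO(4)$ is onto, so is $\pi_1(C_i)\to\pi_1(Z)$. Lemmas~\ref{lem:criterion} and~\ref{lem:family} now give the result.
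\end{proof}

\begin{rmk}
The fiber over a point of $C_i$ is an ordinary $G_i$-equivariant connected sum. Thus the representation in Theorem~\ref{thm:sum} is induced by a smooth action after restriction to any $G_i$, and in particular to any Sylow subgroup.
\end{rmk}

\subsection{Examples}
Our main building blocks are doubles of Brieskorn Milnor fibers. For integers $k_1,k_2,k_3\geq2$, not necessarily coprime, and for small $\delta>0$, set
\[
D(k_1,k_2,k_3)=\big\{(w,s)\in\C^3\times\R:\ w_1^{k_1}+w_2^{k_2}+w_3^{k_3}=\delta,\ \ |w|^2+s^2=1\big\}.
\]
This is a regular level set. The group $\mu_{k_1}\times\mu_{k_2}\times\mu_{k_3}$ acts on it by multiplying the coordinates $w_i$, and preserves its orientation.

\begin{lem}\label{lem:double}
Let $D=D(k_1,k_2,k_3)$ and $\nu=(k_1-1)(k_2-1)(k_3-1)$.
\begin{enumerate}
\item $D$ is diffeomorphic to $\#_\nu(S^2\times S^2)$.
\item There is an equivariant isomorphism $H_2(D)\cong(I_{k_1}\otimes I_{k_2}\otimes I_{k_3})^{\oplus2}$.
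\item The subset $\{w_i=0\}$ is a closed, connected, invariant surface fixed by $\mu_{k_i}$. The map $dw_i$ identifies each of its normal planes with $\C$, on which the group acts by multiplication through $\mu_{k_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
The manifold $D$ is the double of the Milnor fiber
\[
V=\{w_1^{k_1}+w_2^{k_2}+w_3^{k_3}=\delta,\ |w|\leq1\}.
\]
The fiber $V$ is parallelizable \cite{Milnor} and is obtained from a four-ball by attaching $\nu$ two-handles \cite{LP}. The double of a two-handlebody with even intersection form is a connected sum of copies of $S^2\times S^2$, one for each handle \cite[Corollary 5.1.6]{GS}. This proves (1).

By Pham's theorem \cite{Pham}, \cite[Section 9]{Milnor}, the homology of $V$ is equivariantly that of the join $\mu_{k_1}*\mu_{k_2}*\mu_{k_3}$. Hence $H_2(V)\cong I_{k_1}\otimes I_{k_2}\otimes I_{k_3}$. Folding the double is an equivariant retraction $D\to V$, so excision and duality give
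\[
H_2(D)\cong H_2(V)\oplus H_2(V,\partial V)\cong H_2(V)\oplus H_2(V)^*.
\]
Now (2) follows from Lemma~\ref{lem:algebra}.

The fixed set of $\mu_{k_i}$ is $\{w_i=0\}$. It is the double of the Milnor fiber of an isolated plane curve singularity, which is connected and has nonempty boundary. Its normal plane is the nontrivial part of the tangent representation of $\mu_{k_i}$. Inside $\C^3\times\R$, this can only be the $w_i$-axis, which proves (3).
\end{proof}

The remaining examples are needed only for Corollary~\ref{cor:all}.

\begin{example}\label{ex:linear}
Let $\mu_m$ act on $\CP^2$ by multiplying one homogeneous coordinate, and on $S^2\times S^2=\CP^1\times\CP^1$ by multiplying the affine coordinate of the first factor. Both actions are admissible. We take every $F_i$ to be the fixed line in the first case, and $\{0\}\times\CP^1$ in the second.
\end{example}

\begin{example}\label{ex:k3}
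Let $(m_1,m_2,m_3)=(2,3,7)$. The smooth affine surface
\[
w_1^2+w_2^3+w_3^7=1
\]
is an open subset of a relatively minimal elliptic surface with a section over the projective $w_3$-line. There are seven singular fibers of type $\mathrm{II}$, and one of type $\mathrm{II}^*$ at infinity. The Euler characteristic is $24$, so this is a $K3$ surface; compare \cite{Kondo}. Birational automorphisms of a $K3$ surface are regular, so the coordinate action of $\mu_2\times\mu_3\times\mu_7$ extends.

Let $F_i$ be the closure of the irreducible curve $\{w_i=0\}$. It is a $G$-invariant component of the fixed set of $G_i$, and hence is smooth. The group $G_i$ acts on its complex normal bundle by multiplication. Thus $K3$ has an admissible action of $\mu_{42}$.
\end{example}

\section{Applications}

We now prove the remaining results of the introduction. In each case Theorem~\ref{thm:sum} provides the coherent action, and Lemmas~\ref{lem:lefschetz} and~\ref{lem:borel} exclude periodic homeomorphisms. The homeomorphisms under consideration preserve a nonzero intersection number, so they automatically preserve orientation.

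\subsection{Two coprime factors}
Let $m=ab$ with $a,b\geq2$ coprime. Write $A=\mu_a$ and $B=\mu_b$, so that $G=A\times B=\mu_m$. We define two admissible $G$-manifolds.

The first is $Y_0=D(2,3,m)$, with $G$ acting on the third coordinate. By Lemma~\ref{lem:double}, it is admissible, with $\{w_3=0\}$ serving as the surface for both $A$ and $B$. We have $H_2(Y_0)\cong I_m^{\oplus4}$.

For the second, start with the unit sphere $S^4\subset\C^2\times\R$ and the action
\[
(\alpha,\beta)\cdot(u,v,s)=(\alpha u,\beta v,s).
\]
The fixed sets of $A$ and $B$ are the spheres $S_A=\{u=0\}$ and $S_B=\{v=0\}$. We orient their normal bundles by $du$ and $dv$. A point $x\in S_A\setminus S_B$ has stabilizer $A$. Let $T=D(2,2,a)$, with $A$ acting on the third coordinate, and choose a point $y\in T^A$. There is an orientation-reversing isometry between the tangent spaces at $x$ and $y$ which matches the oriented normal planes, and it is $A$-equivariant. Using this isometry and its translates, attach the $b$ components of $G\times_AT$ to $S^4$ by connected sum along the orbit of $x$. Call the resulting $G$-manifold $Y_1$.

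The fixed set of $A$ in $Y_1$ is the connected sum of $S_A$ with $b$ copies of $T^A$. It is connected, and the normal orientations fit together to give a $G$-invariant one. The sphere $S_B$ is unaffected. Hence $Y_1$ is admissible, and $H_2(Y_1)\cong\Ind_A^G(I_a^{\oplus2})$.

Set $X=Y_0\#Y_1$. By Lemma~\ref{lem:double}(1), this is a connected sum of
\[
2(m-1)+b(a-1)=3m-b-2
\]
copies of $S^2\times S^2$. The group $G$ acts faithfully and isometrically on
\begin{equation}\label{eq:lattice}
H=H_2(X)\cong I_m^{\oplus4}\oplus\Ind_A^G(I_a^{\oplus2}).
\end{equation}

\begin{lem}\label{lem:two}
No periodic homeomorphism of $X$ acts on $H$ as a generator of $G$.
\end{lem}

\begin{proof}
Suppose that $h$ is periodic and acts as a generator $g$. Since $g\notin A$, it has trace zero on the induced summand of \eqref{eq:lattice}. By Lemma~\ref{lem:algebra},
\[
L(h)=2-4=-2.
\]
Lemma~\ref{lem:lefschetz} shows that $X^h$ contains a closed connected surface $F$ with $\chi(F)<0$. This surface is a component of the fixed set of every subgroup of $\langle h\rangle$ of prime order.

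We claim that $h$ has order $m$. Otherwise, some subgroup $P'\subset\langle h\rangle$ of prime order $p'$ acts trivially on $H$. Then $\widehat H^1(P';H)=\Hom(P',H)=0$, so $H^1(X^{P'};\F_{p'})=0$ by Lemma~\ref{lem:borel}(1). This is impossible, since $F$ is a component of $X^{P'}$. We may therefore identify $\langle h\rangle$ with $G$.

Choose a prime $p$ dividing $a$, and let $P=\langle h^{m/p}\rangle\subset A$. As a $P$-module, $H$ is $I_m^{\oplus4}\oplus I_a^{\oplus2b}$. Lemma~\ref{lem:algebra} gives
\[
\widehat H^0(P;H)=0\quad\text{and}\quad L(h^{m/p})=-2-2b.
\]
By Lemma~\ref{lem:borel}(1), the mod $p$ Betti numbers of $X^P$ satisfy $\beta_0+\beta_2\leq2$. The component $F$ is $\F_p$-orientable and already contributes two to this sum. Hence $X^P=F$. Since $F\subset X^h\subset X^P$, we also have $X^h=F$. Applying Lemma~\ref{lem:lefschetz}(2) to $h$ and to $h^{m/p}$ gives
\[
-2=\chi(F)=-2-2b,
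\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:sum} to $Y_0$ and $Y_1$, and let $\varphi$ be the monodromy of a generator of $G$. The action on \eqref{eq:lattice} is faithful, which gives (1) and (2). Part (3) is Lemma~\ref{lem:two}.
\end{proof}

\subsection{Three coprime factors}
Now let $a,b,c\geq2$ be pairwise coprime, and let $G=\mu_a\times\mu_b\times\mu_c$. By Lemma~\ref{lem:double}, the manifold $D(a,b,c)$ is admissible. The connected sum of $n$ copies is the manifold $X_n$ of Theorem~\ref{thm:stable}, and $G$ acts isometrically on
\[
H_2(X_n)\cong(I_a\otimes I_b\otimes I_c)^{\oplus2n}.
\]
Fix a generator $g$ of $G$. Its eigenvalues include the primitive roots of unity of order $abc$, so the action is faithful. By Lemma~\ref{lem:algebra}, the trace of $g$ is $(-1)^3\cdot2n=-2n$, and $\mu_b$ fixes no nonzero vector.

\begin{lem}\label{lem:three}
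Let $M$ be a closed, oriented, simply connected topological four-manifold with $b_2(M)\leq n-2$. No periodic homeomorphism of $W=X_n\#M$ acts on the summand $H_2(X_n)$ as $g$.
\end{lem}

\begin{proof}
Suppose that $h$ is such a homeomorphism, and put $\ell=b_2(M)$. Then $h$ preserves the orthogonal complement $H_2(M)$ of $H_2(X_n)$. Its eigenvalues there are roots of unity, so
\[
L(h)\leq2-2n+\ell\leq-2-\ell.
\]
Let $F$ be the union of the two-dimensional components of $W^h$. The other components are points and circles, so Lemma~\ref{lem:lefschetz} gives $\chi(F)\leq-2-\ell$. Fix a prime $p$ dividing $a$. Since $F$ is nonempty,
\begin{equation}\label{eq:large}
\dim H^*(F;\F_p)\geq2-\chi(F)\geq4+\ell.
\end{equation}

The cyclic group $\langle h\rangle$ surjects onto $G$. Let $P\subset\langle h\rangle$ be the subgroup of order $p$, and let $K\subset\langle h\rangle$ be the subgroup of all elements of order prime to $p$. The image of $K$ contains $\mu_b$. Hence $K$ fixes no nonzero vector of $H_2(X_n)$, and $\rank H_2(W)^K\leq\ell$. Lemma~\ref{lem:borel}(2) gives
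\[
\dim H^*(W^P;\F_p)^K\leq2+\ell.
\]
But $F$ is a union of components of $W^P$, and $K$ fixes it pointwise. Thus $H^*(F;\F_p)$ is a summand of $H^*(W^P;\F_p)^K$, contradicting \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Apply Theorem~\ref{thm:sum} to $n$ copies of $D(a,b,c)$, and let $\varphi_n$ be the monodromy of $g$. The conclusion follows from Lemma~\ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Orient $M$. We first choose a manifold $M'$ whose intersection form has the same parity and signature. If $M$ is not spin, take a nonempty connected sum of copies of $\CP^2$ and $\overline{\CP}{}^2$. If $M$ is spin, its signature is divisible by $16$ by Rokhlin's theorem, and we take a possibly empty connected sum of copies of $K3$ or $\overline{K3}$. By the classification of indefinite unimodular forms and Wall's theorem \cite{Wall}, some stabilization of $M$ is diffeomorphic to some stabilization of $M'$.

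Take $(a,b,c)=(2,3,7)$, so that $X_n=\#_{12n}(S^2\times S^2)$. For large $k$ we can write
\[
M\#_k(S^2\times S^2)\cong X_n\#M'',\qquad M''=M'\#_j(S^2\times S^2),\qquad0\leq j<12.
\]
Here $b_2(M'')$ stays bounded while $n$ tends to infinity with $k$. Thus $b_2(M'')\leq n-2$ for all sufficiently large $k$.

By Lemma~\ref{lem:double} and Examples~\ref{ex:linear} and~\ref{ex:k3}, the manifold $X_n\#M''$ is a connected sum of admissible $\mu_{42}$-manifolds. Theorem~\ref{thm:sum} gives a coherent action which is faithful on homology. By Lemma~\ref{lem:three}, the action of a generator on $H_2$ is induced by no periodic homeomorphism.
\end{proof}

\end{document}
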